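\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\O{{\mathcal O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\numberwithin{equation}{section}

\title{\uppercase{Effectivity for integral points on dense sets of curves of any genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with affine curves $X=\tilde X-\{q\}$ over $\overline\Q\subset\C$, where $\tilde X$ is smooth and projective of genus $g\ge2$ and $q$ is a single point. We ask how many of them are within reach of Baker's method. By a criterion of Bilu \cite{Bi}, the integral points of $X$ can be computed over every number field as soon as some connected finite \'etale cover of $X$ has two {\it independent units}, that is, two morphisms to $\G_{\rm m}$ which are multiplicatively independent modulo constants. On $X$ itself all units are constant, so everything depends on finding the cover.

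\medskip

Let us recall what is known. On every curve of genus $2$, Ihara and Tamagawa found infinitely many $q$ for which some cover has one nonconstant unit (see \cite[\S6]{Bi} and \cite[\S1]{LP}). Corvaja and Zannier \cite{CZ} obtained two units from cyclic cubic covers. They let $\tilde X$ run through the three-dimensional moduli space in genus $2$, with a prescribed non-Weierstrass point varying algebraically, and found that the criterion applies to a complex-dense set of curves. Their paper with Lombardo \cite{CLZ} gives the full proofs and extends the conclusion to many two-parameter families, again in genus $2$.

In the opposite direction, Landesman and Poonen \cite{LP} proved that, for a fixed $\tilde X$ and a fixed Galois group, the points $q$ for which a nonconstant unit exists have bounded height. They conjecture that on every $\tilde X$ there is an algebraic $q$ for which no cover at all has such a unit.

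\medskip

Here we prove the density theorem in every genus, for every family with enough moduli. By a {\it family} we mean a smooth projective family of connected curves $\tilde X_s$ of genus $g$, with a section $s\mapsto q_s$, over an irreducible variety $S/\overline\Q$. Its {\it number of moduli} $\mu$ is the dimension of the image of $S$ in the moduli space $M_{g,1}$ of pointed curves. Thus $\mu\le 3g-2$.

\begin{theorem}\label{T}
Let $g\ge2$, and consider any family with $\mu\ge 2g-2$. Let $\Sigma$ be the set of $s\in S(\overline\Q)$ such that $X_s=\tilde X_s-\{q_s\}$ has an \'etale cover with group $(\Z/2\Z)^2$ and with two independent units. Then $\Sigma$ is complex-dense in $S$. For each $s\in\Sigma$ the integral points on $X_s$ are effectively computable, over every number field.
\end{theorem}

NOTE: (i) The main theorem of \cite{CZ} follows from the case $g=2$, $\mu=3$. In genus $2$ we now cover all families with two moduli. No assumption is made on the section, on the Jacobians or on the monodromy, and the family may lie in any special locus.

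(ii) The bound $2g-2$ is optimal for every $g$. There are families with $\mu=2g-3$ for which $\Sigma$ is not even Zariski-dense, and it does not help to replace $(\Z/2\Z)^2$ by another abelian group (Theorem \ref{T.sharp}).

(iii) One cannot replace `a dense set' by `all algebraic points', even by using all abelian covers at once. On every $\tilde X$ there is a dense set of algebraic $q$ for which no abelian cover has a nonconstant unit (Theorem \ref{T.ab}). This is the conjecture of \cite{LP} for abelian covers.

(iv) Membership in $\Sigma$ amounts to finitely many torsion tests on Jacobians, so it is decidable. In particular one can compute a point of $\Sigma$ in any given open ball.

\medskip

We should make the scope of these results clear. An effective form of Mordell's conjecture, with a proof in Lean, has recently been announced by Alp\"oge and an anonymous collaborator; see the account in \cite[\S2.1]{As}. We have not examined that proof and do not use it. Effective Mordell over number fields gives the last sentence of Theorem \ref{T} for all $s$, but it does not address the existence of covers with units. That is the content of our three theorems. For arbitrary covers we do not settle the conjecture of \cite{LP}.

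\subsection{Some explicit examples}

The hyperelliptic curves of genus $g$ depend on $2g-1$ moduli and the bielliptic ones on $2g-2$. So the theorem applies to both loci, however the point at infinity is prescribed. The same holds for the curves of any given gonality.

For examples in the classical shape of a plane equation, take the smooth members of the families
\begin{equation*}
y^3+(ax^2+bx+c)y+x^4+dx^2+1=0
\end{equation*}
and
\begin{equation*}
y^4+x^5+\sum c_{ij}x^iy^j=0,\qquad i\le3,\quad j\le2,\quad (i,j)\ne(3,2).
\end{equation*}
They have one point at infinity, and genus $3$ and $6$ respectively. The pole orders show that an isomorphism between two members has the form $x\mapsto\lambda x+\alpha$, $y\mapsto\lambda'y+\beta x+\gamma$, and the missing monomials force $\alpha=\beta=\gamma=0$. There remain finitely many scalings in the first case and a one-parameter group in the second. Hence $\mu=4$ and $\mu=10$, so both families are exactly at the bound of the theorem.

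\section{Our method - Pairs of double covers}

We use the following form of the criterion \cite[Theorem E]{Bi}.

\medskip

{\bf Bilu's criterion}: {\it Let $X$ be a smooth affine curve over $\overline\Q$ having a connected finite \'etale cover with two independent units. Then the integral points of $X$ are effectively computable, for every number field and every finite set of places.}

\medskip

The plan of reducing to torsion values of a section, and of producing these by the Betti map, comes from \cite{CZ}. We replace the cubic cover by two double covers, which are chosen according to the family.

To {\it refine} $S$ will mean to replace it by a smooth irreducible variety \'etale over it. Such a map is open and has dense image, so it affects neither $\mu$ nor questions of density.

\medskip

{\bf A}. Each class $\eta$ of order $2$ in the Jacobian of $\tilde X_s$ defines a connected \'etale double cover $\tilde Y_\eta$, with involution $\tau$. After refining $S$, all these covers are defined over $S$, and each has a section $p_\eta$ above $q$. The Prym varieties $P_\eta=(1-\tau)Jac(\tilde Y_\eta)$ form an abelian scheme of relative dimension $g-1$. We put
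\begin{equation*}
j_\eta:\tilde Y_\eta\to P_\eta,\quad j_\eta(y)=2[y-\tau y],\qquad \sigma_\eta=j_\eta\circ p_\eta .
\end{equation*}
In each fiber the differences $j_\eta(y)-j_\eta(y')$ generate $P_\eta$. When classes $\eta_1,\eta_2,\dots$ are given, we write the index $i$ in place of $\eta_i$.

If $\sigma_\eta(s)$ is torsion, a nonzero multiple of $p_\eta-\tau p_\eta$ is the divisor of a function. Suppose this happens for two distinct classes $\eta_1,\eta_2$. The fiber product of the two covers is connected, with group $(\Z/2\Z)^2$. On it the divisors of the two functions lie above $q_s$ and transform by different characters. So we have two independent units.

Hence it suffices to find a pair $\eta_1\neq\eta_2$ such that the section $(\sigma_1,\sigma_2)$ of $P_1\times_SP_2$ takes torsion values on a dense subset of $S(\C)$. Indeed, the locus where a given multiple of this section vanishes is defined over $\overline\Q$, so its algebraic points are complex-dense in it.

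\medskip

{\bf B}. Let $\sigma$ be a section of a complex abelian scheme $A\to S$ of relative dimension $n$. Its {\it Betti map} sends $s$, locally on $S$, to the $2n$ real coordinates of a logarithm of $\sigma(s)$ in a basis of periods (see \cite{ACZ}). It is real-analytic, and its rational values correspond to the torsion values of $\sigma$. We need a special case of \cite[Theorem 1.1]{G}.

\medskip

{\bf Gao's theorem}: {\it Suppose that the multiples of $\sigma$ are Zariski-dense in $A$, and that the Betti map has rank $<2n$ everywhere. Then, over a finite cover of $S$, there is a quotient abelian scheme $\pi:A\to Q$, of relative dimension $\nu$, such that the map $s\mapsto(Q_s,\pi\sigma(s))$ to the universal abelian variety (with a polarization and a level structure) has image of dimension $<\nu$.}

\begin{lemma}\label{L.betti}
Let $\sigma$ be any section of $A\to S$ whose torsion locus is not dense in $S(\C)$. After refining $S$, there is a surjective homomorphism $\psi:A\to Q$ to an abelian scheme of relative dimension $\nu$ with the following property. Every point of $S$ lies on a smooth subvariety $F$ of codimension $\le\nu-1$ over which both $Q$ and $\psi\sigma$ are constant.
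\end{lemma}

\begin{proof}
After refining, there are an integer $m\ge1$ and an abelian subscheme $A'\subset A$ such that $m\sigma$ is a section of $A'$ with Zariski-dense multiples. Suppose its Betti map, taken in $A'$, were a submersion at some point. By analyticity it would be a submersion on a dense open set, and the torsion locus would be dense. So Gao's theorem gives a quotient $\pi:A'\to Q$.

By Poincar\'e reducibility there is a homomorphism $\rho:A\to A'$ which is multiplication by some $m'\ge1$ on $A'$. Put $\psi=m\pi\rho$, so that $\psi\sigma=m'\pi(m\sigma)$. After shrinking $S$, the fibers of $s\mapsto(Q_s,\pi(m\sigma(s)))$ are the required $F$.
\end{proof}

{\bf C}. We now differentiate. Fix $s$, write $C=\tilde X_s$ and $q=q_s$, and let $K$ be the canonical class of $C$. The Kodaira-Spencer map $\kappa$ sends $T_sS$ to $H^1(C,-K-q)$, which is dual to $H^0(2K+q)$. We put
\begin{equation*}
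V_\eta=H^0(K+\eta)\ \subset\ U_\eta=H^0(K+\eta+q).
\end{equation*}
These spaces have dimensions $g-1$ and $g$. They consist of the $\tau$-anti-invariant differentials on $\tilde Y_\eta$ which are holomorphic, respectively have at most simple poles above $q$. For two spaces of sections $R,U$ we denote by $RU$ the span of the products. Thus $V_\eta U_\eta\subset H^0(2K+q)$.

The next lemma is a pointed variant of the classical description of the codifferential of the Prym map as a multiplication map \cite{Be}.

\begin{lemma}\label{L.der}
Let $\psi:P_1\times_SP_2\to Q$ be surjective, with $Q$ of relative dimension $\nu$. Let $F$ be a smooth subvariety through $s$ over which $Q$ and $\psi(\sigma_1,\sigma_2)$ are constant, and let $T\subset H^0(2K+q)$ be the annihilator of $\kappa(T_sF)$. Then there are subspaces $R_i\subset V_i$ such that
\begin{equation*}
\dim(T+R_1U_1+R_2U_2)\le\dim T+\dim R_1+\dim R_2-\nu .
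\end{equation*}
\end{lemma}

\begin{proof}
Composing $j_i$ with $\psi$ we get maps $h_i$ from the total space of $\tilde Y_i$ over $F$ to $Q_s$. They satisfy $h_i\tau=-h_i$, and $h_1p_1+h_2p_2$ is constant on $F$. For a holomorphic $1$-form $\lambda$ on $Q_s$, let $\alpha_i\in V_i$ be the restriction of $h_i^*\lambda$ to the fiber above $s$. Since $\psi$ is surjective, the map $\lambda\mapsto(\alpha_1,\alpha_2)$ is injective. Let $E$ be its image, of dimension $\nu$, and let $R_1,R_2$ be the projections of $E$.

Let $v\in T_sF$. Lift it to a $C^\infty$ vector field $\tilde v$ of type $(1,0)$ along $C$, holomorphic near $q$ and tangent at $q$ to the marked section. Then $\beta=\bar\partial\tilde v$ represents $\kappa(v)$. Lift $\tilde v$ to the double covers and put $f_i=(h_i^*\lambda)(\tilde v)$. This function is anti-invariant and holomorphic near $p_i$. Moreover
\begin{equation*}
\bar\partial f_i=\alpha_i\beta,\qquad f_1(p_1)+f_2(p_2)=0 .
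\end{equation*}
For $\Omega\in U_i$, Stokes' formula gives
\begin{equation*}
\int_C\Omega\alpha_i\beta=\frac12\int_{\tilde Y_i}\Omega\wedge\bar\partial f_i=2\pi\sqrt{-1}\,f_i(p_i)\Res_{p_i}\Omega .
\end{equation*}
Hence $R_iV_i\subset T$. Choose $\Omega_i\in U_i$ with residue $1$ at $p_i$. The formula also shows that $\Omega_1\alpha_1+\Omega_2\alpha_2\in T$ for $(\alpha_1,\alpha_2)\in E$. As $U_i=V_i\oplus\C\Omega_i$, the image of $R_1U_1+R_2U_2$ modulo $T$ is a quotient of $(R_1\oplus R_2)/E$.
\end{proof}

The main point is that the opposite inequality holds for a suitable pair of covers. This is a statement about a single, arbitrary, curve. We prove it in \S\ref{S.prod}.

\begin{proposition}\label{P}
Let $(C,q)$ be a pointed complex curve of genus $g\ge2$, and let $W\subset H^0(2K+q)$ have dimension $\le g$. If $C$ is hyperelliptic, assume that $q$ is not a Weierstrass point and that $W$ contains the holomorphic quadratic differentials which are anti-invariant under the hyperelliptic involution. Then there are distinct classes $\eta_1,\eta_2$ of order $2$ such that, for all subspaces $R_1\subset V_1$ and $R_2\subset V_2$,
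\begin{equation}\label{E.main}
\dim(W+R_1U_1+R_2U_2)\ge\dim W+\dim R_1+\dim R_2 .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{T}}

Suppose first that the general $\tilde X_s$ is hyperelliptic and $q_s$ is a Weierstrass point. This case is classical. We may write $X_s$ as $y^2=f(x)$ with $f$ of odd degree. For two roots $c,c'$ of $f$, the function
\begin{equation*}
2x-c-c'+2\sqrt{(x-c)(x-c')}
\end{equation*}
has norm $(c-c')^2$, so it is a nonconstant unit on an \'etale double cover. Taking two different pairs of roots, we get $s\in\Sigma$.

In the other cases, suppose that no section $(\sigma_1,\sigma_2)$ has dense torsion locus. There are finitely many pairs, so we may refine $S$ until Lemma \ref{L.betti} holds for all of them. Take a general $s$ and let $W$ be the annihilator of $\kappa(T_sS)$. Then
\begin{equation*}
\dim W=3g-2-\mu\le g .
\end{equation*}
If $\tilde X_s$ is hyperelliptic then so is the family. In that case the image of $T_sS$ in $H^1(C,-K)$ is fixed by the involution, and $W$ contains the anti-invariant quadratic differentials.

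Choose $\eta_1,\eta_2$ by Proposition \ref{P}. For this pair take $Q,\nu,F$ from Lemma \ref{L.betti} and $T,R_1,R_2$ from Lemma \ref{L.der}. We have $W\subset T$ and $\dim T\le\dim W+\nu-1$. Therefore
\begin{equation*}
\dim(W+R_1U_1+R_2U_2)\le\dim W+\dim R_1+\dim R_2-1,
\end{equation*}
against \eqref{E.main}. So some pair has dense torsion locus, and {\bf A} shows that $\Sigma$ is dense. The last assertion is Bilu's criterion. \qed

\section{Products of Prym differentials}\label{S.prod}

We prove Proposition \ref{P} in several steps. Enlarging $W$ only strengthens \eqref{E.main}, so we assume $\dim W=g$. We write $r_i=\dim R_i$.

\bigskip

S1. {\it Hyperelliptic curves.} Write $C$ as $y^2=f(x)$, with $f$ monic of degree $2g+2$ and $q$ above $x=\infty$. Let $\iota$ be the involution, and let $\Pi_j$ be the space of polynomials of degree $<j$. Define
\begin{equation*}
t:H^0(2K+q)\to\Pi_{2g},\qquad \phi+\iota^*\phi=2\,t(\phi)\,dx^2/f .
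\end{equation*}
Since $\iota q\ne q$, the kernel of $t$ consists of the anti-invariant holomorphic quadratic differentials. It has dimension $g-2$ and lies in $W$. So $\dim t(W)=2$, and we must show that $t(W+R_1U_1+R_2U_2)$ has dimension $\ge r_1+r_2+2$.

A monic quadratic factor $e$ of $f$ gives an \'etale double cover $w^2=e(x)$. For this cover $V=\Pi_{g-1}\cdot w\,dx/y$, and we identify $V$ with $\Pi_{g-1}$. The space $U$ is spanned by $V$ and $x^{g-1}w\,dx/y\pm dx/w$, where the sign is chosen to cancel the poles above $\iota q$. Hence, for a nonzero subspace $R\subset V$,
\begin{equation*}
t(RU)=eR\,\Pi_g\subset e\,\Pi_{2g-2},\qquad \dim t(RU)\ge\dim R+g-1 .
\end{equation*}
The inequality is seen by counting the degrees which occur.

At most one $e$ satisfies $t(W)=e\,\Pi_2$. Choose coprime factors $e_1,e_2$ different from it. Then $e_1\Pi_{2g-2}\cap e_2\Pi_{2g-2}$ has dimension $2g-4$. If $r_1,r_2\ge1$, it follows that
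\begin{equation*}
\dim t(R_1U_1+R_2U_2)\ge r_1+r_2+2(g-1)-(2g-4)=r_1+r_2+2 .
\end{equation*}
Suppose that just one $r_i$ is nonzero. If $g\ge3$, the bound $r_i+g-1$ suffices. If $g=2$, then $r_i=1$ and the distinct planes $t(W)$ and $e_i\Pi_2$ span a space of dimension $\ge3$. This settles the hyperelliptic case.

\bigskip

S2. {\it General position.} From now on $C$ is not hyperelliptic, so $g\ge3$. A class $\eta$ of order $2$ is then not a difference of two points, that is,
\begin{equation}\label{E.nh}
h^0(p+\eta)=0\qquad\hbox{for all }p\in C .
\end{equation}
By Riemann-Roch, $|K+\eta|$ and $|K+\eta+q|$ are free of base points, and $h^0(K+\eta-q)=g-2$. The system $|K-q|$ is free as well.

Let $|L|$ be a free system with $h^0(L)=m\ge3$ which maps $C$ birationally onto its image. The General Position Theorem \cite[Ch.~III, \S1]{ACGH} says that a general $Z\in|L|$ is reduced and that any $m-1$ of its points impose independent conditions on $|L|$. We use three consequences.

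\smallskip

(a) A general $Z$ contains no $(m-1)$-tuple of distinct points from a given proper closed subset of $C^{m-1}$. Indeed, the tuple determines $Z$, and $\dim|L|=m-1$.

(b) If $G$ is a general effective divisor of degree $\le m-2$ and $Z'$ is general in $|L-G|$, then $G+Z'$ is general in $|L|$. Indeed, such pairs form an irreducible family, which dominates $|L|$ by (a).

(c) For such $G$ the system $|L-G|$ is free, since $G$ together with any point of $Z'$ imposes independent conditions. If $\deg G\le m-3$ it is also birational, since $|L-G-p|$ is free for general $p$.

\smallskip

All this applies to $L=K+\eta+q$ and, when $g\ge4$, to $L=K-q$. In both cases $\deg L=2m-1$ and the image curve has degree $\ge m-1$. So the degree of the map is odd and less than $3$.

\bigskip

S3. {\it Choice of the pair.} We have to avoid three kinds of classes.

Call $\eta$ {\it exceptional} if $W=\alpha U_\eta$ for some $\alpha\in V_\eta$. The moving part of $W$ is then $|K+\eta+q|$, so there is at most one such class.

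Call $\eta$ {\it irregular} if $g\ge4$ and $|K+\eta|$ is not birational. The image has degree $\ge g-2$, so the map has degree $2$ or $3$. Degree $3$ requires $g=4$ and $K+\eta$ equal to twice a $g^1_3$; this gives at most two classes. In degree $2$ the image has degree $g-1$ in $\P_{g-2}$, so its normalization has genus $\le1$, and hence genus $1$. Both $K$ and $K+\eta$ are pulled back from this elliptic curve. Pull-back by a ramified double cover is injective on divisor classes, so each bielliptic involution accounts for at most three classes. Such an involution has $2g-2$ fixed points, which are Weierstrass points because $g\ge4$. Distinct involutions have no common fixed point, and there are at most $g^3-g$ Weierstrass points. Thus there are at most $\frac32g(g+1)+2$ irregular classes.

Call $\eta_1,\eta_2$ {\it linked} if $p+q+\eta_1$ and $p+q+\eta_2$ are both effective for some $p\in C$. Fix $\eta_1$. By Riemann-Roch, $p$ must lie in the base divisor $B$ of $|K+\eta_1-q|$. If $b=\deg B$, the special class $B+q+\eta_1$ has degree $b+1$ and $h^0=b$. So $b\le3$ by Clifford's theorem.

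Now fix $p$ as well. Each $\eta$ for which $p+q+\eta$ is equivalent to an effective divisor $D$ gives a member $2D$ of $|2p+2q|$. Different classes give disjoint divisors, by \eqref{E.nh}. If $h^0(2p+2q)\le2$, Hurwitz' formula for a pencil of degree $4$ allows at most $g+3$ of them. Otherwise $g=3$ and $2p+2q\sim K$. This occurs for at most one $p$, and there are then $28$ divisors $D$, given by the bitangents. So at most $3(g+3)$ classes are linked to $\eta_1$ if $g\ge4$, and at most $40$ if $g=3$.

Choose $\eta_1$ neither exceptional nor irregular. Then choose $\eta_2\ne0,\eta_1$, not exceptional and not linked to $\eta_1$, so that neither $\eta_2$ nor $\eta_3:=\eta_1+\eta_2$ is irregular. This excludes at most $43$ of the $4^g$ points of $Jac(C)[2]$ if $g=3$, and at most $3g^2+6g+16$ if $g\ge4$. So the choice is possible.

\bigskip

S4. {\it A lemma on pencils.}

\begin{lemma}\label{L.pencil}
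Let $N\subset H^0(L)$ and $N'\subset H^0(L')$ be free of base points, with $\dim N=n$. Let $L+L'\sim A+B$, where $h^0(A)=m\ge2$, $h^0(B)=2$ and $h^0(L-B)=0$. Assume that $\dim NN'\le m+n-1$, and that a general section of $A$ divides some nonzero element of $NN'$. Then the morphism defined by $N'$ takes at most $n$ values on a general $D\in|B|$.
\end{lemma}

\begin{proof}
Let $D=\dv(d)\in|B|$. Trivialize $L,L'$ along $D$ by elements of $N,N'$. The images $\bar N,\bar N'$ in the algebra $H^0(\O_D)$ contain $1$, and $\dim\bar N=n$ because $h^0(L-B)=0$. So $\dim\bar N\bar N'\ge n$. The kernel of $NN'\to\bar N\bar N'$, which is $NN'\cap d\cdot H^0(A)$, therefore has dimension $\le m-1$.

By hypothesis, the pairs $(\omega,d)\in\P_{m-1}\times\P_1$ with $\omega d\in NN'$ form a closed set of dimension $\ge m-1$. Its fibers over $\P_1$ have dimension $\le m-2$, so equality holds for general $d$. Then $\bar N\bar N'=\bar N$, and $\bar N$ contains the algebra generated by $\bar N'$. The dimension of this algebra is at least the number of values in question.
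\end{proof}

S5. {\it Restriction to a general divisor.} The following claim is proved in this step and the next two.

\medskip

{\bf Claim}: {\it Let $R\subset V_2$ have dimension $r\ge2$. Then the restriction of $RU_2$ to a general $Z\in|K+\eta_1+q|$ has dimension $\ge g+r$.}

\medskip

Suppose not. Let $Z=\dv(\Omega)$ be general; it consists of $2g-1$ points. The formula
\begin{equation*}
(\phi,\xi)\mapsto\sum_{z\in Z}\Res_z(\phi\xi/\Omega)
\end{equation*}
is a perfect pairing between the sections over $Z$ of any two line bundles with sum $2K+\eta_1+q$. Apply it first to $2K+q$ and $\eta_1$. The annihilator $\Xi\subset H^0(\eta_1|_Z)$ of $RU_2$ has dimension $\ge g-r$.

Apply it next to $K+\eta_2+q$ and $K+\eta_3$. The spaces $U_2$ and $V_3$ restrict injectively to $Z$, and they are orthogonal by the residue theorem. Their dimensions add up to $2g-1$, so each is the annihilator of the other. Hence for $\xi\in\Xi$ and $\alpha\in R$ there is a unique element $\xi*\alpha\in V_3$ with
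\begin{equation*}
(\xi*\alpha)|_Z=\xi\cdot\alpha|_Z .
\end{equation*}
This bilinear product satisfies
\begin{equation}\label{E.nz}
\xi*\alpha\ne0\qquad\hbox{whenever }\xi\ne0\hbox{ and }\alpha\ne0 .
\end{equation}
Indeed, by S2(a) a nonzero element of $V_2$ or $V_3$ has at most $g-2$ zeros on $Z$. Also, some $\alpha_0\in R$ has no zero on $Z$. Then $\xi*\alpha_0\neq0$, so $\xi$ has at most $g-2$ zeros. Hence $\xi\alpha$ has at most $2g-4$ zeros on $Z$, which proves \eqref{E.nz}.

\bigskip

S6. {\it The case $r=g-1$.} Let $G$ be a general effective divisor of degree $g-3$, and put
\begin{gather*}
N=H^0(K+\eta_2-G),\qquad N'=H^0(K+\eta_3-G),\\
A=K+\eta_1+q-G,\qquad B=K-q-G .
\end{gather*}
By S2 and S3, $N$ and $N'$ are free pencils of degree $g+1$, and $|B|$ is a free pencil of degree $g$. In the notation of Lemma \ref{L.pencil} we have $n=2$, $m=3$ and $\dim NN'\le4$. Also $h^0(L-B)=h^0(q+\eta_2)=0$.

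Let $Z'\in|A|$ be general. By S2(b) we may apply S5 to $Z=G+Z'$. Take a nonzero $\xi\in\Xi$ and a basis $\alpha,\alpha'$ of $N\subset V_2=R$. The elements $\xi*\alpha$ and $\xi*\alpha'$ vanish on $G$, so by \eqref{E.nz} they form a basis of $N'$. The element
\begin{equation*}
\alpha\,(\xi*\alpha')-\alpha'(\xi*\alpha)\in NN'
\end{equation*}
vanishes on $Z'$. It is nonzero, since otherwise $N$ and $N'$ would define the same map and we would have $\eta_2=\eta_3$.

By Lemma \ref{L.pencil}, $N'$ takes at most two values on a general $D\in|B|$. But the pencils $N'$ and $|B|$ have coprime degrees, so together they generate the function field of $C$. Hence $N'$ takes $g\ge3$ values on $D$, a contradiction.

\bigskip

S7. {\it The case $2\le r\le g-2$.} Now $g\ge4$. Let $G=G'+G''$ be general, with $\deg G'=r-2$ and $\deg G''=g-r-2$. Put
\begin{gather*}
N=N'=H^0(K+\eta_3-G),\\
A=K+\eta_1+q-G,\qquad B=K+\eta_1-q-G .
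\end{gather*}
By S2(c), $N$ is free and maps $C$ birationally onto a plane curve of degree $g+2$. We have $n=3$, $m=4$, $\dim NN'=6$ and $h^0(B)=2$. Again $h^0(L-B)=h^0(q+\eta_2)=0$.

Let $Z'\in|A|$ be general and apply S5 to $Z=G+Z'$. There are independent $\alpha_1,\alpha_2\in R$ vanishing on $G'$, and independent $\xi_1,\xi_2\in\Xi$ vanishing on $G''$. The four elements $\gamma_{ij}=\xi_i*\alpha_j$ lie in $N$, and
\begin{equation*}
\gamma_{11}\gamma_{22}-\gamma_{12}\gamma_{21}\in NN'
\end{equation*}
vanishes on $Z'$. Suppose this element were zero. The plane curve lies on no conic, so the element would be zero as a quadratic form. By unique factorization $\gamma_{11}$ would be proportional to $\gamma_{12}$ or to $\gamma_{21}$, against \eqref{E.nz}.

By Lemma \ref{L.pencil}, $N$ takes at most three values on a general $D\in|B|$. Now $\deg D=g+1\ge5$, and the moving part of $|B|$ has degree $\ge3$. So $D$ contains either four moving points, or three moving points and a base point. These have distinct images, since $N$ is birational. This contradiction completes the proof of the Claim.

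\subsection{Conclusion}

Put $T=W+R_1U_1+R_2U_2$, and suppose that $\dim T\le g+r_1+r_2-1$.

If $r_2\ge2$, restrict $T$ to the divisor of a general $\Omega\in U_1$. The kernel contains $\Omega R_1$, and the image has dimension $\ge g+r_2$ by the Claim. This is impossible, so $r_2\le1$. The conditions in S3 are symmetric in $\eta_1,\eta_2$, so also $r_1\le1$.

Clearly $r_1+r_2\neq0$. If $r_1+r_2=1$, then $W=R_iU_i$ for one index $i$, and $\eta_i$ is exceptional. So $R_i=\C\alpha_i$ with $\alpha_i\ne0$ for $i=1,2$, and
\begin{equation*}
\dim(\alpha_1U_1\cap\alpha_2U_2)\ge g-1 .
\end{equation*}
Write $\dv(\alpha_i)=D_0+D_i$, with $D_1,D_2$ effective and disjoint, of degree $n$. Then $D_1-D_2\sim\eta_3$, so $n\ge2$. If $\alpha_1\Omega_1=\alpha_2\Omega_2$, then $\Omega_1$ vanishes on $D_2$. Hence $h^0(K+\eta_1+q-D_2)\ge g-1$, and Riemann-Roch gives
\begin{equation*}
h^0(D_2+\eta_1-q)\ge n-1=\deg(D_2+\eta_1-q).
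\end{equation*}
On a non-hyperelliptic curve Clifford's theorem allows this only for $n=2$. So $D_2+\eta_1-q\sim p$ for some point $p$. Then $p+q+\eta_1\sim D_2$ and $p+q+\eta_2\sim D_1$, so $\eta_1$ and $\eta_2$ are linked. This was excluded in S3, and Proposition \ref{P} is proved. \qed

\section{Discussion about the limits of the method}

We now justify Notes (ii) and (iii) to Theorem \ref{T}. A loop around $q$ is a product of commutators, so every abelian \'etale cover of $\tilde X-\{q\}$ extends to an \'etale cover of $\tilde X$.

Let $\tilde Y\to\tilde X$ be a connected \'etale Galois cover with any group $G$. Let $J$ be the Jacobian of $\tilde Y$, and let $y$ be a point above $q$. Denote by $I(y)$ the set of $a\in\Q[G]$, with sum of coefficients zero, such that the divisor $ay$ has trivial class in $J\otimes\Q$. This is a left ideal, and it is principal because $\Q[G]$ is semisimple. Its dimension is the number of independent units on $\tilde Y-Gy$.

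The Chevalley-Weil formula states that $H_1(\tilde Y,\Q)\simeq\Q^2\oplus\Q[G]^{2g-2}$. Moreover $\dim a\Q[G]=\dim\Q[G]a$. So for $a\in\Z[G]$ with sum of coefficients zero we have
\begin{equation}\label{E.cw}
\dim aJ=(g-1)\dim\Q[G]a .
\end{equation}

\subsection{Families with fewer moduli}

\begin{theorem}\label{T.sharp}
Let $S\to B$ be a smooth projective family of curves of genus $g\ge2$ over an irreducible variety $B/\overline\Q$ of dimension $\le2g-4$. Let $G$ be a finite group, and assume that $G$ is abelian or that $B$ is a point. Consider the points $q\in S(\overline\Q)$ such that some \'etale $G$-cover of the fiber through $q$ has two independent units once the points above $q$ are removed. These points are not Zariski-dense in $S$.
\end{theorem}

NOTE: The total space $S$ is the base of a tautological family of pointed curves. This has $\mu=2g-3$ when the image of $B$ in $M_g$ has dimension $2g-4$. When $B$ is a point, the theorem gives finiteness for two units, to be compared with the bounded height obtained in \cite{LP} for one unit. In genus $2$ the bound of Theorem \ref{T} is thus optimal for all \'etale covers of the complete curve of bounded degree.

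\medskip

We use two theorems on unlikely intersections, both over $\overline\Q$.

\smallskip

Gao-Habegger \cite[Theorem 1.1]{GH}: {\it If a section of an abelian scheme has Zariski-dense multiples, and the dimension of the base is less than the relative dimension, then the torsion locus of the section is not Zariski-dense.}

Habegger-Pila \cite[Theorem 1.1]{HP}: {\it An irreducible curve in an abelian variety, not contained in a proper algebraic subgroup, meets the union of the algebraic subgroups of codimension $\ge2$ in a finite set.}

\begin{proof}
After refining $B$, the $G$-covers of the fibers form finitely many families. Let $\mathcal Y\to S$ be one of them. Put $\epsilon=|G|-\sum_{\gamma\in G}\gamma$ and $c(y)=\epsilon[\epsilon y]\in\epsilon J$. On each fiber the differences $c(y)-c(y')$ generate $\epsilon J$. Suppose that $\dim I(y)\ge2$, and let $a\in\Z[G]$ generate $I(y)$. Then $a\,c(y)=|G|^2[ay]$ is torsion. By \eqref{E.cw}, the abelian variety $a\epsilon J=aJ$ has dimension $\ge2g-2$.

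If $B$ is a point, this places $c(y)$ in an algebraic subgroup of $\epsilon J$ of codimension $\ge2$. By Habegger-Pila there are only finitely many such $y$.

If $G$ is abelian, $\Q[G]$ has finitely many ideals, so we may fix $a$. View $y\mapsto a\,c(y)$ as a section of the pull-back of $aJ$ to $\mathcal Y$. Suppose a nonzero multiple of it lies in an abelian subscheme over an open subset of $\mathcal Y$. Along a general fiber of $\mathcal Y\to B$ this subscheme is constant. It then contains a fixed multiple of all the differences $a\,c(y)-a\,c(y')$, so it is the whole of $aJ$. Thus the multiples of the section are Zariski-dense. Since $\dim\mathcal Y\le2g-3$, Gao-Habegger applies.
\end{proof}

\subsection{Points missed by all abelian covers}

\begin{theorem}\label{T.ab}
Let $\tilde X$ be a curve of genus $g\ge2$ over a number field $k$, with $\tilde X(k)\ne\emptyset$. There is an integer $d_0$ with the following property. Let $q\in\tilde X(\overline\Q)$ have degree $d\ge d_0$ over $k$, and assume that the Galois group acts on its conjugates through a group containing $A_d$. Then no abelian \'etale cover of $\tilde X-\{q\}$ over $\overline\Q$ has a nonconstant unit.
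\end{theorem}

NOTE: (i) If $k$ is enlarged to contain $\sqrt{-1}$, such points are complex-dense. Indeed, take a function on $\tilde X$ of large degree $d$, defined over $k$, with monodromy group $S_d$. By Hilbert's irreducibility theorem, its fiber has Galois group $S_d$ above a subset of $k$ which is dense in $\C$.

(ii) The height bound of \cite{LP} depends on the group, whereas here one point serves for infinitely many groups. The proof plays alternating groups against torsion fields, an idea also found in \cite{BFW}. The use of Castelnuovo's inequality in Step 1 is familiar from the study of gonality in Galois covers, as in \cite{Po}.

\begin{proof}
Suppose there is such a unit. Then $I(y)$ contains a minimal ideal, attached to a nontrivial character. Dividing by the kernel of this character, we may assume that $G=\langle\gamma\rangle$ is cyclic of order $n\ge2$ and that the character is faithful. The ideal is then generated by
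\begin{equation*}
a=\prod_{\ell\mid n}(1-\gamma^{n/\ell}),
\end{equation*}
where $\ell$ runs over the $\omega(n)$ prime divisors of $n$. This element is a sum of $\delta=2^{\omega(n)}$ distinct elements of $G$ with signs $\pm1$. The point $t=[ay]\in J$ is torsion.

\medskip

{\it Step 1: the points $y'$ with $[ay']=t$ lie above at most $c$ points of $\tilde X$, where $c$ depends only on $\tilde X$.}

The map $y'\mapsto[ay']$ is nonconstant, so we may discard finitely many covers. As $\delta^3=o(n)$, we may assume $n>84\delta^3$. Let $[ay']=t$, with $y'$ above $q'\ne q$. Then $ay-ay'$ is the divisor of a function $f$ of degree $\delta$.

Let $Y'$ be the smooth projective curve whose function field is generated by the $G$-conjugates of $f$. The map $\tilde Y\to Y'$ has degree $\le\delta$. The group $G$ acts faithfully on $Y'$, since no nontrivial element fixes $\dv(f)$. Each time a conjugate of $f$ enlarges the field, the degree of $\overline\Q(\tilde Y)$ over it is at least halved. So $\overline\Q(Y')$ is generated by $f$ and a linear combination of at most $\log_2\delta$ conjugates, which has degree $\le\delta^2$. By Castelnuovo's inequality $Y'$ has genus $<\delta^3$. Hurwitz' bound for automorphisms then forces this genus to be $0$ or $1$.

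If $\gamma$ fixed a point of $Y'$, the fiber above that point would contain $n>\delta$ points. Hence $Y'$ has genus $1$, and $G$ acts on it freely, by translations. The fiber of $\tilde Y\to Y'$ through $y$ consists of simple zeros of $f$. It is therefore reduced and lies above $\{q,q'\}$, and its points are in distinct $G$-orbits. So $\tilde Y\to Y'$ has degree $2$, and $q+q'$ is a fiber of the double cover $\tilde X\to Y'/G$. Thus $q'$ lies in the orbit of $q$ under the finite group ${\rm Aut}(\tilde X)$.

\medskip

{\it Step 2: groups which do not involve $A_d$.}

Let $d\ge5$. Call a profinite group {\it small} if $A_d$ is not a subquotient of any of its finite quotients. Since $A_d$ is simple, small groups are stable under closed subgroups, quotients, extensions and products. Abelian groups and pro-$\ell$ groups are small.

Let $\mathbb F$ be a finite field and $m\le2g$, and take $\ell\in\{2,3\}$ prime to the characteristic. An $\ell$-subgroup of $GL_m(\mathbb F)$ is monomial over $\overline{\mathbb F}$, so it has an abelian subgroup of index $\le m!$. The same then holds for the $\ell$-subgroups of any subquotient. But $A_d$ contains any given finite group once $d$ is large. So, for $d$ large in terms of $g$, all these groups $GL_m(\mathbb F)$ are small. It follows that $GL_m(\O\otimes\widehat\Z)$ is small for the ring of integers $\O$ of any number field.

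\medskip

{\it Step 3: the field of definition of $t$.}

Let $k_1$ be generated over $k$ by the torsion points of $Jac(\tilde X)$. Its Galois group lies in $GL_{2g}(\widehat\Z)$. Embed $\tilde X$ in its Jacobian by a $k$-rational point. Our cover is a quotient of the pull-back of multiplication by $n$, so it is defined over $k_1$, together with the action of $G$.

On $A=aJ$ the ring $\Z[G]$ acts through $\Z[\zeta_n]$. By \eqref{E.cw}, $H_1(A,\Z)$ is a projective $\Z[\zeta_n]$-module of rank $2g-2$. Let $k_2$ be generated over $k_1$ by the torsion points of $A$. Then ${\rm Gal}(k_2/k_1)$ lies in $GL_{2g-2}(\Z[\zeta_n]\otimes\widehat\Z)$.

Finally, for $\theta\in{\rm Gal}(\overline\Q/k_2)$ the point $\theta t-t=a[\theta y-y]$ is a torsion point of $A$, and so it depends additively on $\theta$. Hence $k_3=k_2(t)$ is abelian over $k_2$.

Each step of the tower $k\subset k_1\subset k_2\subset k_3$ is thus Galois with small group. At each step the group acting on the $d$ conjugates of $q$ is replaced by a normal subgroup with small quotient, so it still contains $A_d$. Therefore $q$ has $d$ conjugates over $k_3$. On the other hand $[a\,\theta y]=t$ for every $\theta$ fixing $k_3$, so $d\le c$ by Step 1. This is a contradiction for large $d$.
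\end{proof}

\end{document}
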